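\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ME}{\textsc{ME2C}\xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Approximating Maximum Edge 2-Coloring by Bundling Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum edge $2$-coloring problem (\ME) asks to color the edges of a simple graph with as many colors as possible, using at most two colors at each vertex.
M\"omke, Popa, Roshany-Tabrizi, Ruderer and Vincze gave a $1.625$-approximation for graphs with a perfect matching, and $1.5$-approximations for subcubic and for claw-free graphs.
We give a short proof of all three results, which also lowers the ratio for graphs with a perfect matching from $1.625$ to $1.5$.
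Our algorithm leaves the graph unchanged and only groups edges that are to receive the same color.
Its guarantee follows by double counting.
\end{abstract}

\section{Introduction}

Let $G$ be a simple, undirected graph with colored edges.
A vertex \emph{sees} the colors of its incident edges, and the coloring is \emph{feasible}, or an \emph{edge $2$-coloring}, if every vertex sees at most two colors.
In the maximum edge $2$-coloring problem (\ME) we look for a feasible coloring $\chi$ whose number of colors $|\chi|$ is as large as possible.
We write $\opt(G)$ for this maximum.

A coloring is feasible exactly if no copy of $K_{1,3}$ has three different colors.
Hence $\opt(G)$ is an anti-Ramsey number in the sense of Erd\H{o}s, Simonovits and S\'os~\cite{ESS}.
The problem also describes channel assignment in wireless mesh networks with two interface cards per node~\cite{RC}.

\subsection{Previous Work}

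Feng, Zhang and Wang~\cite{FZW} obtained a $2$-approximation by spending one color on each edge of a maximum matching and one on each component formed by the other edges.
Adamaszek and Popa~\cite{AP} proved that this algorithm has ratio $5/3$ on graphs with a perfect matching.
They also showed that the Unique Games Conjecture rules out ratios below $1.5$ on general graphs.
For triangle-free graphs with a perfect matching, Chandran, Lahiri and Singh~\cite{CLS} proved the ratio $8/5$, and Chandran et al.~\cite{CHJMRS} proved the ratio $1.5$ when in addition all degrees are at least three.
Graphs that exclude a fixed minor admit a PTAS, due to Dvo\v{r}\'ak and Lahiri~\cite{DL}.

The closest work, and the starting point of this paper, is that of M\"omke et al.~\cite{MPRRV}.
They normalize the input by eliminating twin leaves, vertices of degree two and certain triangular cacti.
They then show that a connected normalized graph with $n\ge3$ vertices and $\ell$ leaves admits at most $(3n-\ell)/4$ colors.
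For this they rearrange a subgraph with one edge of each color and construct a mapping between its vertices, by a procedure with eight invariants.
Three further arguments give the ratio $1.5$ for subcubic graphs, $1.5$ for claw-free graphs and $1.625$ for graphs with a perfect matching.
The last two have to account for the claws and the unmatched vertices that normalization creates.
We know of no later improvement or other proof of these results.

\subsection{Our results}

We first give new proofs of two theorems of~\cite{MPRRV}.
A graph is \emph{subcubic} if all its degrees are at most three, and \emph{claw-free} if it has no induced $K_{1,3}$.

\begin{theorem}\label{thm:subcubic}
On subcubic graphs, \ME can be approximated within a factor of $1.5$ in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:clawfree}
On claw-free graphs, \ME can be approximated within a factor of $1.5$ in polynomial time.
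\end{theorem}

The same argument proves their $1.625$-approximation theorem with a better constant.

\begin{theorem}\label{thm:pm}
On graphs with a perfect matching, \ME can be approximated within a factor of $1.5$ in polynomial time.
\end{theorem}

The idea is to normalize a partition of the edges instead of the graph.
We call the parts \emph{bundles}.
Starting from single edges, we merge bundles by three rules, in such a way that some optimal coloring remains constant on every bundle.
The final partition is a \emph{normalization} of $G$.
Only the vertices that meet at least three bundles still restrict the coloring, and we call them \emph{active}.
A bundle that meets no active vertex is \emph{closed}.

\begin{lemma}\label{lem:bound}
If a normalization of $G$ has $a$ active vertices and $g$ closed bundles, then $\opt(G)\le g+3a/4$.
\end{lemma}

We prove this by counting the active vertices that see each color.
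A second count compares the bound with two obvious colorings, and the better of the two gives Theorems~\ref{thm:clawfree} and~\ref{thm:pm}.
Since $G$ never changes, there are no new claws or unmatched vertices to account for.

The plan of normalizing and then proving a bound with coefficient $3/4$ is due to M\"omke et al., as is the discovery that triangular cacti are the obstruction.
Our rules extend their reductions from edges to bundles.
Ignoring inactive vertices corresponds to their splitting of vertices of degree two.
Modification~1 extends their treatment of pendant edges, an idea also used in the hardness proofs of~\cite{AP,DL}.
Modification~2 extends their removal of twin leaves.
Modification~3 is their cactus reduction, and like them we justify it by peeling off triangles and find a cactus by growing it.
The passage to bundles and the counting arguments are new.
We use no result of~\cite{MPRRV}.
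The only outside facts we need are that a maximum matching can be found in polynomial time~\cite{Edmonds} and, for Theorem~\ref{thm:clawfree} alone, the theorem of Sumner and Las Vergnas.

Section~\ref{sec:algorithm} presents the modifications and the algorithm, and Section~\ref{sec:bound} contains the two counts.
We deduce Theorems~\ref{thm:subcubic} and~\ref{thm:clawfree} in Section~\ref{sec:classes} and Theorem~\ref{thm:pm} in Section~\ref{sec:pm}.

\section{The Algorithm}\label{sec:algorithm}

Throughout, $G$ has $n$ vertices.
To \emph{replace} a color $c$ by $c'$ means to recolor all edges of color $c$ with~$c'$.
This keeps a coloring feasible.

\begin{definition}
Let $\mathcal P$ be a partition of $E(G)$ into nonempty sets, called \emph{bundles}.
A bundle is \emph{at} a vertex $v$ if it contains an edge incident to $v$.
A vertex is \emph{active} if there are at least three bundles at it.
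The \emph{support} of a bundle is the set of active endpoints of its edges, and the bundle is \emph{closed} if its support is empty.
\end{definition}

\begin{definition}
A coloring \emph{respects} $\mathcal P$ if every bundle is monochromatic.
The partition $\mathcal P$ is \emph{safe} if some optimal coloring respects it.
A modification is \emph{valid} if it turns safe partitions into safe partitions.
\end{definition}

We use two observations throughout.
Merging bundles never turns an inactive vertex into an active one.
For a coloring that respects $\mathcal P$, feasibility needs to be checked only at the active vertices.

\paragraph*{Modification 1: Avoid supports of size one.}
If a bundle $B$ has support $\{v\}$, merge all other bundles at $v$ into one.
This makes $v$ inactive.

\paragraph*{Modification 2: Avoid equal supports.}
If two bundles $B,B'$ have the same nonempty support, merge them.

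\paragraph*{Modification 3: Avoid cacti.}
We use this modification only when the first two do not apply.
Thus the nonempty supports are distinct and have size at least two.

A \emph{triangle} is a set $T$ of non-closed bundles whose supports together cover exactly three vertices, each of them at least twice.
We call these three the vertices of $T$.
A \emph{cactus} is a nonempty family of triangles, no two of which share a bundle, with the following properties.
\begin{enumerate}
\item[(i)] For each triangle $T$ of the family and each vertex $v$ of $T$, either exactly one bundle at $v$ lies outside $T$, or $v$ is a vertex of a second triangle $T'$ of the family and all bundles at $v$ lie in $T\cup T'$.
We call $v$ a \emph{tip} in the first case and a \emph{joint} in the second.
\item[(ii)] The multigraph whose nodes are the triangles and whose edges are the joints is a tree.
\end{enumerate}
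The extra bundle at a tip lies in no triangle of the cactus, because a triangle has at least two bundles at each of its vertices.

Given a cactus, we merge each of its triangles into a single bundle.
This makes all vertices of the cactus inactive, so the new bundles are closed.

\begin{lemma}\label{lem:valid}
Each of the three modifications is valid.
\end{lemma}

\begin{proof}
Let $\chi$ be an optimal coloring that respects $\mathcal P$.
In each case we find a feasible coloring with at least $|\chi|$ colors that respects the new partition.

\emph{Modification 1.}
If the bundles to be merged have the same color, keep $\chi$.
Otherwise they carry both colors $c,c'$ seen by $v$.
Replace $c$ by $c'$, and then give $B$ a new color.
The result is feasible, since $v$ is the only vertex in the support of $B$.
The color $c'$ survives, so the number of colors is unchanged.

\emph{Modification 2.}
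If $B$ and $B'$ have the same color, keep $\chi$.
Otherwise every vertex of their support sees exactly their colors $c,c'$.
Replace $c$ by $c'$, and then give $B\cup B'$ a new color.
The result is feasible.
The color $c'$ survives on a third bundle at any vertex of the support, so the number of colors is unchanged.

\emph{Modification 3.}
Give each triangle of the cactus a new color of its own.
Tips and joints now see two colors, and no other active vertex is affected.
It remains to show that the number of colors that $\chi$ uses only on the cactus is at most the number of triangles.
Return to $\chi$, and replace all colors that occur outside the cactus by a new color $0$.
Then every tip sees $0$, so the following claim suffices.

\begin{quote}
Let $t\ge0$ triangles form a subtree of the cactus.
If a feasible coloring respects $\mathcal P$, and every vertex of exactly one of these triangles sees $0$, then these triangles carry at most $t$ nonzero colors.
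\end{quote}

We use induction on $t$, the case $t=0$ being trivial.
Let $T$ be a leaf of the subtree, or its only node.
Name its vertices $u,v,w$ so that $u$ and $v$ belong to none of the other $t-1$ triangles.
Every bundle of $T$ is at $u$ or at $v$, and each of $u,v$ sees at most one nonzero color.
Hence $T$ carries at most two nonzero colors.
\begin{itemize}
\item If it carries at most one, replace that color, if any, by $0$.
\item If it carries two, then one of them is not seen by $v$ and the other is not seen by $u$.
They therefore occur on bundles with supports $\{u,w\}$ and $\{v,w\}$.
So $w$ sees both and does not see $0$.
Thus $w$ belongs to another of the $t$ triangles, which must carry one of the two colors.
Replace the other color by $0$.
\end{itemize}
In both cases at most one nonzero color is lost, $w$ now sees $0$, and any nonzero color left on $T$ also occurs on the other $t-1$ triangles.
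The induction hypothesis for these triangles proves the claim.
\end{proof}

\paragraph*{Normalization.}
A \emph{normalization} of $G$ is a partition obtained from the partition into single edges by applying Modifications 1--3 until none of them applies.

\begin{lemma}\label{lem:normalization}
Every normalization is safe, and one can be computed in polynomial time.
\end{lemma}

\begin{proof}
The initial partition is safe, so Lemma~\ref{lem:valid} gives the first statement.
Every modification reduces the number of bundles, so there are at most $|E(G)|$ steps.
We only have to explain how to find a cactus when Modifications 1 and 2 do not apply.

A triangle $T$ of a cactus determines its neighbors in the tree, as follows.
Let $v$ be a vertex of $T$, and let $R$ be the set of bundles at $v$ outside $T$.
If $|R|=1$, then $v$ is a tip.
Otherwise $v$ joins $T$ to a triangle $T'\supseteq R$.
The supports of the bundles in $R$ are distinct and have size at least two, so they cover all three vertices $v,x,y$ of $T'$.
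The only other possible member of $T'$ is a bundle $B$ with support $\{x,y\}$.
If $B$ exists, then $B\in T'$ if and only if at least two bundles at $x$ lie outside $R$.
Indeed, if $B\in T'$, then (i) provides a second such bundle.
If $B\notin T'$, then $x$ is a tip, since otherwise the triangle containing $B$ would share both $x$ and $y$ with $T'$, contrary to (ii).

Any three vertices contain at most four nonempty supports, so there are $O(n^3)$ triangles.
From each of them we grow a family by the rule above and test whether it is a cactus.
We abandon an attempt if the rule fails to give a triangle or gives more than $n$ triangles.
This finds a cactus if there is one.
\end{proof}

\begin{algorithm}[ht]
\caption{The better of two colorings.\label{alg:main}}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A simple graph $G$.
\Statex \textbf{Output:} A feasible coloring of $G$.
\State Compute a maximum matching $M$ of $G$ and a normalization $\mathcal P$ of $G$.
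\State Let $M'$ consist of the edges of $M$ with two active endpoints.
\State Let $\chi_1$ give each edge of $M$ its own color, and all other edges one further color.
\State Let $\chi_2$ give each closed bundle and each bundle containing an edge of $M'$ its own color, and all other bundles one further color.
\State Return whichever of $\chi_1,\chi_2$ has more colors.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} thus runs in polynomial time.
Its first coloring is a simplified form of that of Feng et al.~\cite{FZW} and is clearly feasible.

\begin{lemma}\label{lem:second}
The coloring $\chi_2$ is feasible and has at least $g+|M'|$ colors, where $g$ is the number of closed bundles of $\mathcal P$.
\end{lemma}

\begin{proof}
Let $xy\in M'$.
Then $x$ and $y$ are active throughout the normalization.
The bundle containing $xy$ initially has support $\{x,y\}$.
It keeps this support, since Modification~2 does not enlarge supports, and merging it in Modification~1 or~3 would make $x$ or $y$ inactive.
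Hence the edges of $M'$ lie in distinct non-closed bundles with disjoint supports.
Each active vertex sees at most one of their colors, and otherwise only the further color.
\end{proof}

\section{An upper bound on the optimal solution}\label{sec:bound}

From now on, $\mathcal P$ is a normalization of $G$ with $a$ active vertices and $g$ closed bundles.

\subsection{The proof of Lemma~\ref{lem:bound}}

By Lemma~\ref{lem:normalization}, we may fix an optimal coloring that respects $\mathcal P$.
The \emph{size} of a color is the number of active vertices that see it.
At most $g$ colors have size zero.
No color has size one, since Modification~1 does not apply.
Let $k$ be the number of colors of size at least two, and let $k_2$ and $k_3$ be the numbers of colors of size two and three.
The sizes sum to at most $2a$, so
\[
4k\le 2a+2k_2+k_3 .
\]
To obtain $k\le 3a/4$, it therefore suffices to show that $2k_2+k_3\le a$.

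Say that a color \emph{owns} an active vertex $v$ if exactly one bundle at $v$ has this color.
There are at least three bundles and at most two colors at $v$, so $v$ has at most one owner.
A color of size two occurs on only one non-closed bundle, since Modifications 1 and 2 do not apply.
It therefore owns two vertices.
A color of size three either owns a vertex, or its non-closed bundles form a triangle.
Let $\mathcal T$ be the family of the triangles that arise in this way.
It remains to find $|\mathcal T|$ active vertices without an owner.

Form a multigraph on $\mathcal T$ with one edge for each vertex shared by two triangles.
Such a vertex sees only the colors of these two triangles.
So all bundles at it lie in the two triangles, and it has no owner.
Consider a component with $t$ triangles, and suppose that fewer than $t$ of their vertices have no owner.
Being connected, the component then has exactly $t-1$ edges, so it is a tree, and all its unshared vertices have owners.
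The owner of an unshared vertex is not the color of its triangle, so exactly one bundle at this vertex lies outside the triangle.
The component is therefore a cactus, which is impossible because Modification~3 does not apply.

Hence every component has at least as many vertices without an owner as it has triangles.
Different components have no vertex of $G$ in common, which completes the proof.
\qed

\subsection{Comparing the bound with a matching}

\begin{lemma}\label{lem:matching}
Let $M$ and $\chi_2$ be as in Algorithm~\ref{alg:main}, and let $r=n-2|M|$ be the number of unmatched vertices.
Then
\[
\opt(G)\le |M|+\frac34\,r+\frac12\,|\chi_2| .
\]
\end{lemma}

\begin{proof}
Let $d$ be the number of edges of $M$ with exactly one active endpoint.
An active vertex lies on an edge of $M'$, lies on one of these $d$ edges, or is unmatched.
Thus
\begin{equation}\label{eq:active}
a\le 2|M'|+d+r .
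\end{equation}
Now count the pairs $(v,B)$ in which $v$ is an inactive vertex and $B$ is a bundle at $v$.
There are at most $2(n-a)$ of them.
Each closed bundle contains an edge with two inactive endpoints, and so occurs in at least two pairs.
Each of the $d$ edges gives one more pair, consisting of its inactive endpoint and its bundle, which is not closed.
These $d$ pairs are distinct because $M$ is a matching.
Thus
\begin{equation}\label{eq:inactive}
2g+d\le 2(n-a).
\end{equation}
Using Lemma~\ref{lem:bound}, then~\eqref{eq:active}, and then~\eqref{eq:inactive} together with Lemma~\ref{lem:second}, we get
\[
4\,\opt(G)\le 4g+3a\le (2a+2g+d)+2(g+|M'|)+r\le 2n+2|\chi_2|+r .
\]
Substituting $n=2|M|+r$ gives the statement.
\end{proof}

\section{Subcubic Graphs and Claw-Free Graphs}\label{sec:classes}

For subcubic graphs we need no matching, and simply continue to merge bundles.

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
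In a subcubic graph there are exactly three bundles at each active vertex.
We claim that all supports have size at most two throughout the normalization.
This holds initially.
Modification~1 unites two supports that contain $v$ and removes $v$ from the union.
Modification~2 enlarges no support, and Modification~3 creates only closed bundles.
The claim follows, and so $\mathcal P$ has at least $g+3a/2$ bundles.

While there is an active vertex, merge any two of the three bundles at it, which makes it inactive.
After at most $a$ steps no vertex is active, and we can give every bundle its own color.
By Lemma~\ref{lem:bound}, the number of colors is at least $g+a/2\ge\frac23\,\opt(G)$.
\end{proof}

For claw-free graphs we use the theorem of Sumner~\cite{Sumner} and Las Vergnas~\cite{LV}: every connected claw-free graph with an even number of vertices has a perfect matching.

\begin{proof}[Proof of Theorem~\ref{thm:clawfree}]
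Components can be colored separately with disjoint sets of colors, and those with at most two vertices are trivial.
So let $G$ be connected and claw-free with $n\ge3$, and run Algorithm~\ref{alg:main}.
If $n$ is even, then $r=0$.
If $n$ is odd, deleting a leaf of a spanning tree leaves a connected claw-free graph of even order, so $r=1$.
Some edge lies outside $M$, and hence $|\chi_1|=|M|+1\ge|M|+3r/4$.
Lemma~\ref{lem:matching} now gives $\opt(G)\le|\chi_1|+\frac12|\chi_2|\le\frac32\max\{|\chi_1|,|\chi_2|\}$.
\end{proof}

\section{$1.5$-approximation for Graphs with Perfect Matching}\label{sec:pm}

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Run Algorithm~\ref{alg:main}.
The maximum matching $M$ is perfect, so $r=0$.
Since $|\chi_1|\ge|M|$, Lemma~\ref{lem:matching} gives
\[
\opt(G)\le|\chi_1|+\frac12\,|\chi_2|\le\frac32\max\{|\chi_1|,|\chi_2|\}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

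\bibitem{AP}
A.~Adamaszek and A.~Popa.
Approximation and hardness results for the maximum edge $q$-coloring problem.
\emph{Journal of Discrete Algorithms}, 38--41:1--8, 2016.

\bibitem{CHJMRS}
L.~S. Chandran, T.~Hashim, D.~Jacob, R.~Mathew, D.~Rajendraprasad, and N.~Singh.
New bounds on the anti-Ramsey numbers of star graphs.
arXiv:1810.00624.

\bibitem{CLS}
L.~S. Chandran, A.~Lahiri, and N.~Singh.
Improved approximation for maximum edge colouring problem.
arXiv:1910.11753.

\bibitem{DL}
Z.~Dvo\v{r}\'ak and A.~Lahiri.
Maximum edge colouring problem on graphs that exclude a fixed minor.
arXiv:2307.02314.

\bibitem{Edmonds}
J.~Edmonds.
Paths, trees, and flowers.
\emph{Canadian Journal of Mathematics}, 17:449--467, 1965.

\bibitem{ESS}
P.~Erd\H{o}s, M.~Simonovits, and V.~T. S\'os.
Anti-Ramsey theorems.
In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 633--643, 1975.

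\bibitem{FZW}
W.~Feng, L.~Zhang, and H.~Wang.
Approximation algorithm for maximum edge coloring.
\emph{Theoretical Computer Science}, 410(11):1022--1029, 2009.

\bibitem{LV}
M.~Las Vergnas.
A note on matchings in graphs.
\emph{Cahiers du Centre d'\'Etudes de Recherche Op\'erationnelle}, 17:257--260, 1975.

\bibitem{MPRRV}
T.~M\"omke, A.~Popa, A.~Roshany-Tabrizi, M.~Ruderer, and R.~Vincze.
Approximating maximum edge 2-coloring by normalizing graphs.
\emph{Discrete Mathematics \& Theoretical Computer Science}, 27(2), article~7, 2025.
arXiv:2403.06691.

\bibitem{RC}
A.~Raniwala and T.~Chiueh.
Architecture and algorithms for an IEEE 802.11-based multi-channel wireless mesh network.
In \emph{Proceedings of IEEE INFOCOM}, 2005.

\bibitem{Sumner}
D.~P. Sumner.
Graphs with 1-factors.
\emph{Proceedings of the American Mathematical Society}, 42:8--12, 1974.

\end{thebibliography}

\end{document}
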